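# Smooth Wigner densities on Fock space from one Gaussian integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franz, Léandre and Schott proved that the Wigner density of a canonical pair on boson Fock space lies in the Sobolev spaces $H^{p,\kappa}$, $2\le p\le\infty$, if the density matrix has $\kappa$ trace-class Malliavin derivatives in two suitable complex directions. We give a short, self-contained proof under the same hypotheses. Both endpoint estimates come from squaring one Gaussian integral of Weyl operators. The proof uses neither the Stone–von Neumann theorem, nor the Schrödinger representation, nor any boundedness theorem for the Weyl calculus.

## 1. The theorem

Let $\mathfrak h$ be a real separable Hilbert space and $\mathfrak H$ the symmetric Fock space over its complexification $\mathfrak h_{\mathbb C}$. Inner products are antilinear in the first variable. Let $\mathcal E$ be the linear span of the exponential vectors $E(g)=\sum_n g^{\otimes n}/\sqrt{n!}$; it is dense in $\mathfrak H$. Position and momentum are defined from the annihilation and creation operators by
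$$Q(f)=a(\bar f)+a^+(f),\qquad P(f)=i\big(a(\bar f)-a^+(f)\big).$$
We write $\|T\|_{\rm tr}$ for the trace norm. All integrals are over $\mathbb R^2$, and integrals of operators are taken in the strong sense.

**Weyl operators.** Fix $h_1,h_2\in\mathfrak h$ with
$$c:=\langle h_1,h_2\rangle\neq0 .$$
For $z=(u,v)\in\mathbb R^2$ put $f_z=uh_1+ivh_2$. The unitaries $W(z)=\exp i\big(uP(h_1)+vQ(h_2)\big)$ act by
$$W(z)E(g)=e^{-\|f_z\|^2/2-\langle f_z,g\rangle}E(g+f_z)\tag{1}$$
(see [P, §20]). They are therefore strongly continuous in $z$, preserve $\mathcal E$, and satisfy
$$W(z)W(z')=e^{-ic\,\sigma(z,z')}W(z+z'),\qquad \sigma(z,z')=uv'-vu'.\tag{2}$$

**Wigner distributions.** Write $\check F(x)=(2\pi)^{-2}\int e^{-ix\cdot z}F(z)\,dz$. The Weyl quantization of a Schwartz function $\varphi$ is $O_h(\varphi)=\int\check\varphi(z)W(z)\,dz$. The *Wigner distribution* of a trace-class operator $T$ is
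$$w_T:\varphi\mapsto\operatorname{tr}\big(TO_h(\varphi)\big).$$
Expanding $T$ in its singular vectors shows that $\operatorname{tr}(T\,\cdot)$ passes under such integrals and that $\operatorname{tr}(TW(z))$ is bounded and continuous in $z$. Thus, as tempered distributions,
$$w_T=\check\chi_T,\qquad\text{where }\ \chi_T(z)=\operatorname{tr}\big(TW(z)\big).\tag{3}$$

**Derivatives.** For $k=(k_1,k_2)\in\mathfrak h_{\mathbb C}^2$ put
$$Y_k=\tfrac i2\big(Q(k_1)-P(k_2)\big),\qquad m_k=\big(\langle h_1,k_1\rangle,\langle h_2,k_2\rangle\big)\in\mathbb C^2 .$$
Then $Y_k=a(f)+a^+(g)$ with $f=\frac12\overline{(k_2+ik_1)}$ and $g=\frac12(ik_1-k_2)$. Its formal adjoint is $Y_k^\dagger=a^+(f)+a(g)$. The standard relations $[a(f),W(z)]=\langle f,f_z\rangle W(z)$ and $[a^+(g),W(z)]=\langle f_z,g\rangle W(z)$ give
$$[Y_k,W(z)]=i(m_k\cdot z)\,W(z)\quad\text{on }\mathcal E,\tag{4}$$
where the dot product is bilinear.

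As in [FLS], the derivative $D_kB=[Y_k,B]$ of a bounded operator $B$ is *defined* if there is a bounded operator $D_kB$ such that
$$\langle\xi,(D_kB)\eta\rangle=\langle Y_k^\dagger\xi,B\eta\rangle-\langle\xi,BY_k\eta\rangle\qquad(\xi,\eta\in\mathcal E).\tag{5}$$

Finally, $H^{p,\kappa}(\mathbb R^2)$ is the space of functions whose distributional derivatives of order at most $\kappa$ lie in $L^p$.

> **Theorem.** Let $\kappa\ge0$ be an integer, and let $k,\ell\in\mathfrak h_{\mathbb C}^2$ satisfy
> $$\det\begin{pmatrix}\langle h_1,k_1\rangle&\langle h_2,k_2\rangle\\ \langle h_1,\ell_1\rangle&\langle h_2,\ell_2\rangle\end{pmatrix}\ne0 .$$
> Let $\rho$ be a trace-class operator such that $D_k^\alpha D_\ell^\beta\rho$ is defined and trace class whenever $\alpha+\beta\le\kappa$. Then
> $$w_\rho\in\bigcap_{2\le p\le\infty}H^{p,\kappa}(\mathbb R^2).$$
> More precisely, for $\alpha+\beta\le\kappa$ and $2\le p\le\infty$,
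> $$\big\|(m_k\cdot\nabla)^\alpha(m_\ell\cdot\nabla)^\beta w_\rho\big\|_p\le K_p\,\|D_k^\alpha D_\ell^\beta\rho\|_{\rm tr},\qquad K_p=2^{-1/p}(2\pi|c|)^{1/p-1}.\tag{6}$$

For a density matrix $\rho$, the first assertion is Theorem 7.2 of [FLS], in the numbering of the arXiv version. It is the regularity result announced there as the goal of the paper.

## 2. Earlier proofs, and what is new

**The original proof.** The argument in [FLS] has four ingredients.

1. The bound $\|O_h(\varphi)\|\le C\|\varphi\|_q$ for $1\le q\le2$ is quoted from Wong [W, Theorem 11.1].
2. Wong's theorem concerns the irreducible Schrödinger representation, so it has to be transferred to Fock space. This implicitly uses the Stone–von Neumann theorem with multiplicity.
3. A Girsanov formula is differentiated to write $O_h(\partial\varphi)$ as a commutator.
4. The commutators are moved onto $\rho$ under the trace, and $L^p$ duality finishes the proof. The move involves unbounded operators and is made without a domain argument.

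The method was later extended to the affine algebra [FPS]. I know of no later proof of the theorem as stated.

**The shortest alternative I know.** One can replace Wong's theorem by two classical facts: Moyal's identity [M] for $p=2$, and the Grossmann–Royer parity formula [G, R] for $p=\infty$. This route still begins by identifying $W$ with a multiple of the Schrödinger representation.

It also needs the rule that commutators of $T$ correspond to derivatives of $w_T$. The rule is standard on $L^2(\mathbb R^d)$ for Schwartz operators, and for derivatives along real phase-space translations [KKW, L, FvL]. Here it must be derived from (5) alone, for complex directions that need not lie in the span of $h_1,h_2$.

**The present proof.** What is new is the following route to the theorem.

- One norm estimate, proved from (2) by a single squaring (Lemma 1), replaces ingredients 1 and 2. It equally replaces the change of representation, Moyal's identity and the parity formula. Applied to $W(z)\otimes W(-z)$ it gives the $L^2$ bound. Applied to $e^{-ix\cdot z}W(z)$ it gives the $L^\infty$ bound.
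- The identity $\operatorname{tr}D_kB=0$ (Lemma 2) replaces ingredients 3 and 4. Its proof includes the domain argument.

Beyond Section 1 and basic facts about the trace and integration, we use only Plancherel's theorem and the Gaussian integral
$$\int e^{-b|t|^2+iy\cdot t}\,dt=\frac\pi b\,e^{-|y|^2/(4b)}\qquad(b>0,\ y\in\mathbb R^2).$$

**Credit.** Gaussian integrals of Weyl operators go back to von Neumann [vN], who used the one width for which the integral is a multiple of a projection. Their composition law belongs to Howe's oscillator semigroup [H], and their exact norms are computed in [DK]. Viewing $|\chi_T|^2$ as a characteristic function, and working with two copies of a state, are familiar devices in quantum information (see, e.g., [C, GADC]). The endpoint inequalities and their constants are classical. The contribution here is the short derivation.

## 3. Proof

### The Gaussian estimate

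A *Weyl system with constant* $\gamma\in\mathbb R\setminus\{0\}$ is a strongly continuous family of unitaries $V(z)$, $z\in\mathbb R^2$, on any Hilbert space, such that
$$V(z)V(z')=e^{-i\gamma\sigma(z,z')}V(z+z').$$
This forces $V(0)=I$ and $V(z)^*=V(-z)$.

**Lemma 1.** *For every such system and every $\varepsilon>0$,*
$$\Big\|\int e^{-\varepsilon|z|^2}V(z)\,dz\Big\|\le\frac{2\pi}{|\gamma|}.$$

*Proof.* Call the integral $G$. It is self-adjoint because $V(z)^*=V(-z)$. In the double integral for $G^2$, substitute $z=s/2+t$ and $z'=s/2-t$. The Jacobian is $1$ and $\sigma(z,z')=\sigma(t,s)$, so
$$
\begin{aligned}
G^2&=\int e^{-\varepsilon|s|^2/2}\Big(\int e^{-2\varepsilon|t|^2-i\gamma\sigma(t,s)}\,dt\Big)V(s)\,ds\\
&=\frac{\pi}{2\varepsilon}\int e^{-\varepsilon|s|^2/2}\,e^{-\gamma^2|s|^2/(8\varepsilon)}\,V(s)\,ds .
\end{aligned}
$$
Hence
$$\|G\|^2=\|G^2\|\le\frac{\pi}{2\varepsilon}\int e^{-\gamma^2|s|^2/(8\varepsilon)}\,ds=\frac{4\pi^2}{\gamma^2}.\qquad\square$$

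### A derivative has trace zero

**Lemma 2.** *If $B$ is trace class, and $D_kB$ is defined and trace class, then $\operatorname{tr}D_kB=0$.*

*Proof.* Write $Y_k=a(f)+a^+(g)$. For $0<r<1$, let $R$ be multiplication by $r^n$ on the $n$-particle space. It is a self-adjoint contraction, and it preserves $\mathcal E$ because $RE(e)=E(re)$ for $e\in\mathfrak h_{\mathbb C}$.

The operator $C_g=a^+(g)R$ maps the $n$-particle space into the $(n+1)$-particle space with norm at most $\sqrt{n+1}\,r^n\|g\|$. Since $(n+1)r^{2n}\le\sum_{j\ge0} r^{2j}$, it is bounded, and
$$\|C_g\|\le\frac{\|g\|}{\sqrt{1-r^2}},\qquad RC_g=rC_gR,\qquad C_g^*R=rRC_g^*.\tag{7}$$
On $\mathcal E$ we also have $a(g)R=rRa(g)=rC_g^*$. The same statements hold for $f$.

Replacing $\xi,\eta$ by $R\xi,R\eta$ in (5) therefore gives an identity between bounded operators:
$$R(D_kB)R=(C_f^*+rC_g)BR-RB(rC_f^*+C_g).$$
Take traces, and use cyclicity and (7):
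$$\big|\operatorname{tr}(R^2D_kB)\big|=(1-r^2)\,\big|\operatorname{tr}\big(B(RC_f^*-C_gR)\big)\big|\le\sqrt{1-r^2}\,\big(\|f\|+\|g\|\big)\|B\|_{\rm tr}.$$
As $r\uparrow1$, the contractions $R^2$ converge strongly to $I$, so the left side tends to $|\operatorname{tr}D_kB|$. The right side tends to $0$. $\square$

### Proof of the theorem

Let $T$ be any trace-class operator on $\mathfrak H$.

**Step 1: the $L^2$ bound.** The family $V(z)=W(z)\otimes W(-z)$ is a Weyl system with constant $2c$, and
$$\operatorname{tr}\big((T\otimes T^*)V(z)\big)=|\chi_T(z)|^2 .$$
By Lemma 1,
$$\int e^{-\varepsilon|z|^2}|\chi_T(z)|^2\,dz\le\frac{\pi}{|c|}\|T\|_{\rm tr}^2 .$$
Let $\varepsilon\downarrow0$. Monotone convergence gives $\chi_T\in L^2$. By (3) and Plancherel's theorem, $w_T\in L^2$ and
$$\|w_T\|_2^2=\frac{\|\chi_T\|_2^2}{(2\pi)^2}\le\frac{\|T\|_{\rm tr}^2}{4\pi|c|}.$$

**Step 2: the $L^\infty$ bound.** For each $x\in\mathbb R^2$, the family $V(z)=e^{-ix\cdot z}W(z)$ is a Weyl system with constant $c$. By Lemma 1,
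$$\Big|\frac1{(2\pi)^2}\int e^{-ix\cdot z}e^{-\varepsilon|z|^2}\chi_T(z)\,dz\Big|\le\frac{\|T\|_{\rm tr}}{2\pi|c|}.$$
As $\varepsilon\downarrow0$, the function of $x$ inside the modulus converges to $w_T$ in $L^2$, by Step 1 and Plancherel. A subsequence converges almost everywhere, so $\|w_T\|_\infty\le\|T\|_{\rm tr}/(2\pi|c|)$.

Since $\int|w_T|^p\le\|w_T\|_\infty^{p-2}\|w_T\|_2^2$ for $2\le p<\infty$, we obtain
$$\|w_T\|_p\le K_p\|T\|_{\rm tr}\qquad(2\le p\le\infty).\tag{8}$$

**Step 3: one derivative.** Suppose that $D_kT$ is defined and trace class. In (5), take $B=T$ and replace $\eta$ by $W(z)\eta\in\mathcal E$. By (4), this shows that $D_k(TW(z))$ is defined and
$$D_k\big(TW(z)\big)=(D_kT)W(z)+i(m_k\cdot z)\,TW(z).$$
This operator is trace class, so its trace is zero by Lemma 2. Thus $\chi_{D_kT}(z)=-i(m_k\cdot z)\chi_T(z)$. By (3),
$$w_{D_kT}=(m_k\cdot\nabla)\,w_T\tag{9}$$
as distributions. The same holds with $\ell$ in place of $k$.

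**Step 4: conclusion.** Let $\alpha+\beta\le\kappa$. Starting from $\rho$, apply (9) $\beta$ times with $\ell$ and then $\alpha$ times with $k$. Every intermediate operator is trace class by hypothesis, so
$$(m_k\cdot\nabla)^\alpha(m_\ell\cdot\nabla)^\beta w_\rho=w_{D_k^\alpha D_\ell^\beta\rho}.$$
Now (8) gives (6). The determinant condition says that $m_k,m_\ell$ form a basis of $\mathbb C^2$. Hence $\partial_1$ and $\partial_2$ are linear combinations of the commuting operators $m_k\cdot\nabla$ and $m_\ell\cdot\nabla$. Every partial derivative of $w_\rho$ of order at most $\kappa$ therefore lies in $L^p$ for all $2\le p\le\infty$. $\blacksquare$

## 4. Complements

None of the following is needed for the proof.

**The derivatives are classical.** Under the hypotheses of the theorem, $w_\rho\in C^\kappa(\mathbb R^2)$, and its derivatives of order at most $\kappa$ vanish at infinity.

To see this, take $T=|E(g)\rangle\langle E(g')|$. By (1), $\chi_T$ is $e^{-(u^2\|h_1\|^2+v^2\|h_2\|^2)/2}$ times the exponential of an affine function. Since $h_1,h_2\ne0$, both $\chi_T$ and $w_T$ are Schwartz functions. Such operators span a dense subspace of the trace class, so (8) with $p=\infty$ gives $w_T\in C_0(\mathbb R^2)$ for every trace-class $T$. Step 4 then gives the claim.

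**The endpoint constants are attained.** Take $h_1=h_2$ and let $T$ be the vacuum projection. Then $\chi_T(z)=e^{-c|z|^2/2}$ and $w_T(x)=(2\pi c)^{-1}e^{-|x|^2/(2c)}$. Equality holds in (8) for $p=2$ and $p=\infty$.

**The bound quoted in [FLS] is a consequence.** Let $1\le q\le2$ and $1/p+1/q=1$. For Schwartz $\varphi$ we have $\langle\xi,O_h(\varphi)\eta\rangle=\int\varphi\,w_{|\eta\rangle\langle\xi|}$. Hölder's inequality and (8) give $\|O_h(\varphi)\|\le K_p\|\varphi\|_q$.

**Lemma 2 needs a proof.** Its analogue for a general unbounded operator is false. On a Hilbert space with orthonormal basis $(e_n)_{n\ge0}$, put $Xe_0=0$, and $Xe_n=n^2e_{n-1}$, $Be_{n-1}=n^{-2}e_n$ for $n\ge1$. Then $B$ is trace class, but on finite linear combinations of the $e_n$ we have $XB-BX=|e_0\rangle\langle e_0|$, which has trace $1$. The proof of Lemma 2 works because field operators grow only like $\sqrt n$.
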